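\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}

\def\TT{{\mathbb T}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\La{\Lambda}\def\Ga{\Gamma}\def\De{\Delta}
\def\ka{\kappa}\def\ve{\varepsilon}\def\om{\omega}\def\ga{\gamma}
\def\cU{{\cal U}}\def\cT{{\cal T}}\def\cR{{\cal R}}\def\cA{{\cal A}}
\def\hL{\widehat\Lambda}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{rema}[theor]{Remark}
\newtheorem{maintheorem}{Theorem}
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\Box$\medskip}

\title{Collisions of homoclinic classes with positive probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two homoclinic classes of a $C^1$-generic diffeomorphism are disjoint or equal.
We show that, among circle extensions, this dichotomy can fail with positive
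probability, and that the failure survives perturbation. We construct a
$C^1$-open set of circle extensions $F$ with two saddles $P$ and $Q$ of the same
index. When the fibres of $F$ are rotated by an angle $t$, the homoclinic classes
of $P$ and $Q$ coincide for a residual set of $t$ in a fixed interval. For a set
of $t$ of nearly full measure in that interval, they are different and intersect
along a horseshoe.
\end{abstract}

\section*{Introduction}

This paper is about how often two homoclinic classes {\em collide}, that is,
intersect without being equal.

The {\em homoclinic class\/} $H(P,F)$ of a saddle $P$ of a diffeomorphism $F$ is
the closure of the set of transverse intersections of its stable and unstable
manifolds. It is a transitive set. A transitive set is {\em maximal\/} if no larger
transitive set contains it, and {\em saturated\/} if it contains all the transitive
sets that it meets. The {\em index\/} of a saddle is its unstable dimension.

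For $C^1$-generic diffeomorphisms, homoclinic classes behave like the basic sets of
the hyperbolic theory. They are maximal transitive \cite{Ar}, they are saturated
and hence pairwise disjoint or equal \cite{CMP}, and they are chain recurrence
classes \cite{BC}. This generic picture is still being completed, see the recent
announcement \cite{YY}. In the opposite direction, D\'\i az and Santoro \cite{DS}
built an arc in which two classes collide at a saddle-node and then explode and
collapse into a single class. D\'\i az and Rocha \cite{DR} obtained collisions of
hyperbolic classes at a heterodimensional cycle. In both cases the collision is
tied to a bifurcation of periodic orbits or of their invariant manifolds. A related
pathology, isolated chain classes that are not transitive, is locally dense
\cite{BCGP}, and it is also produced by heteroclinic bifurcations.

These results show that collisions exist and are negligible in the sense of Baire.
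They do not say whether collisions are negligible in the sense of measure, which is
the meaning of ``typical'' in Palis' program \cite{Pa}. We answer this question for
circle extensions, where category and measure turn out to disagree.

Let $N$ be a closed manifold and $\TT=\RR/20\ZZ$. A {\em circle extension\/} is a
$C^1$-diffeomorphism of $N\times\TT$ of the form $F(z,y)=(f(z),\varphi_z(y))$. We
give the space of circle extensions the $C^1$-topology, so both the base map $f$
and the fibre maps $\varphi_z$ may be perturbed. Rotating the fibres, we associate
to $F$ the family
$$
F_t(z,y)=(f(z),\varphi_z(y)+t),\qquad t\in I=[-1/2,1/2].
$$

\begin{maintheorem}\label{t.main}
Let $\dim N\ge3$ and $\eta>0$. There is an open set $\cU$ of circle extensions,
containing $C^\infty$ ones, with the following property. For every $F\in\cU$, the
maps $F_t$ have hyperbolic fixed points $P_t$ and $Q_t$ of index two and a horseshoe
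$\Ga_t$, depending continuously on $t\in I$, with $P_t\in\Ga_t$ and
$Q_t\notin\Ga_t$, such that:
\begin{itemize}
\item For every $t\in I$, $\ \Ga_t\subset H(P_t,F_t)\subset H(Q_t,F_t)$.
\item There is a compact set $\cT\subset I$ of Lebesgue measure greater than
$1-\eta$ such that
$$H(P_t,F_t)=\Ga_t\ne H(Q_t,F_t)\qquad\mbox{for every } t\in\cT.$$
\item There is a residual set $\cR\subset I$ such that
$H(P_t,F_t)=H(Q_t,F_t)$ for every $t\in\cR$.
\end{itemize}
\end{maintheorem}

So the conclusions of \cite{Ar,CMP,BC} fail for a set of parameters of positive
measure, and each of these parameters is an explosion parameter.

\begin{maintheorem}\label{t.explosion}
Let $F\in\cU$ and $t\in\cT$. The class $H(P_t,F_t)$ is not a maximal transitive
set, is not saturated, and is not a chain recurrence class. Moreover, $t$ is a
discontinuity point of $\tau\mapsto H(P_\tau,F_\tau)$ for the Hausdorff metric.
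\end{maintheorem}

As far as we know, these are the first collisions that occur with positive
probability in a way that is stable under perturbation within a class of systems.
In our examples one class contains the other. The configuration of \cite{DS}, where
neither does, appears in the product family $F_t\times F_t$. For $t\in\cT$, the
classes of $(P_t,Q_t)$ and $(Q_t,P_t)$ are $\Ga_t\times H(Q_t,F_t)$ and
$H(Q_t,F_t)\times\Ga_t$, and they meet along $\Ga_t\times\Ga_t$.

Theorem~\ref{t.main} falls short of an answer for arbitrary diffeomorphisms. The
set $\cU$ is open among circle extensions, not in $\mbox{Diff}^1(N\times\TT)$, and
the proof uses in an essential way that the base map depends neither on $y$ nor on
$t$. We do not know whether collisions can have positive probability in an open set
of unrestricted families.

\medskip

The mechanism is the following. There are two central coordinates, $x$ in the base
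and $y$ in the fibre. Near $P$, the coordinate $x$ is contracted and $y$ is
expanded. The point $Q$ belongs to a horseshoe with about $L$ branches, $L$ large,
on which $x$ is expanded by $L$ and $y$ is contracted by $L$. This horseshoe is a
{\em blender\/} \cite{BD} in both coordinates, like the double blenders of
\cite{NP}; see also \cite{BKR}.

An orbit coming from $Q$ can follow any of the roughly $L^m$ words of length $m$ of
this horseshoe. That is enough freedom to reach the stable manifold of $P$ with any
precision, and it gives $H(P)\subset H(Q)$. An orbit coming from $P$ arrives with its
$x$-coordinate already determined, so it can follow only $C^m$ words, with $C$
independent of $L$. Each of these words leads back to $P$ only for an interval of
parameters whose length is a negative power of $L^m$. For large $L$ the lengths have
a small sum.

The difficulty is that an orbit may pass near $P$ many times before returning for
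good, and each passage undoes part of the contraction of $y$. We avoid an induction
over these passages by looking only at the shortest final segment of the orbit that
spends half of its time near $P$. This segment plays the role of a bound period in
\cite{BeC}. Covering the bad parameters by intervals indexed by itineraries is a
classical method, see \cite{PT}.

The model is built in Section~\ref{s.model}. The three items of
Theorem~\ref{t.main} are proved in Sections~\ref{s.blenders}, \ref{s.returns} and
\ref{s.collapse}, in that order.

\section{Cycles with a double blender: a model family}\label{s.model}

We choose first a large integer $L$, then a small $\ka<L^{-10}$, and then
$\ve\in(0,\ka)$. We write $\mu=L^{1/10}$. Subintervals of $(-10,10)$ are regarded as
arcs of $\TT$, and $Y=[-5,5]$. The alphabet is
$$
\cA=\{p_0,p_1\}\cup\{c_-,c_+\}\cup\{b_i\colon\ i\in\ZZ,\ |i|\le2L\}.
$$

\noindent{\bf The horseshoe.}
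Let $D$ be a closed disk of dimension $\dim N-1$, with coordinates $w=(s,u)$,
$u\in\RR$, containing the set $\{|s|\le1,\,|u|\le1\}$. Let
$h\colon D\to\mbox{int}\,D$ be an orientation preserving Smale horseshoe map with one
affine branch for each $a\in\cA$. This branch is defined on the box
$H_a=\{|s|\le1,\ |u-u_a|\le\ka\}$. It contracts $s$ by the factor $\ka$ and maps the
$u$-interval onto $[-1,1]$. As usual, there is a trapping open neighborhood $D_1$ of
the sinks of $h$ such that the maximal invariant set of $D\setminus D_1$ is the
horseshoe. It lies in the interior of the boxes and is conjugate to the full shift
on $\cA$.

\medskip
\noindent{\bf The central maps of the base.}
Take orientation preserving $C^\infty$-diffeomorphisms $g_a$ of $\TT$ as follows.
\begin{itemize}
\item For $|x|\le2$, $\ g_{p_0}(x)=g_{p_1}(x)=x/L^2$ and
$g_{c_\pm}(x)=\frac23x\pm\frac12$. Each of these four maps sends $[-4,4]$ onto
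$[-\frac92,\frac92]$ with derivative at most $L$.
\item $g_{b_i}(x)=Lx-i$ on the interval $J_i=\{|Lx-i|\le\frac92\}$.
\end{itemize}

\noindent{\bf The fibre maps.}
Let $\psi\colon Y\to[-4,4]$ be smooth, with $0<\psi'\le\mu$ and $\psi(y)=\mu y$ for
$|y|\le3/\mu$. Let $\chi\colon\TT\to[0,1]$ be smooth, equal to $1$ on
$[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$, with $|\chi'|\le4$. Take orientation
preserving diffeomorphisms $\phi_{a,x}$ of $\TT$, smooth in $(x,y)$, such that for
$y\in Y$
$$
\phi_{p_0,x}(y)=\phi_{p_1,x}(y)=\chi(x)\psi(y)+(1-\chi(x))\frac yL,\qquad
\phi_{c_\pm,x}(y)=\frac yL,\qquad \phi_{b_i,x}(y)=\frac{y+i}L .
$$
Note that $|\partial_x\phi_{a,x}(y)|\le20$ for $y\in Y$.

\medskip
The model is a smooth circle extension $G$ such that
$$
G(w,x,y)=(h(w),g_a(x),\phi_{a,x}(y))\qquad\mbox{for } w\in H_a .
$$
To define it globally, extend $h$ to a diffeomorphism of a larger disk $D'$ that is
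the identity near the boundary. Lifts of orientation preserving circle
diffeomorphisms form a convex set. Hence the maps $g_a$ and $\phi_{a,x}$ extend to
smooth families indexed by $w\in D'$ that equal the identity near $\partial D'$.
Finally, embed $D'\times\TT$ in $N$ and extend by the identity.

\subsection{Perturbations of the model}

For small $\ka$, the circles $\{w\}\times\TT$ and the tori $\{w\}\times\TT^2$ over the
horseshoe form normally hyperbolic laminations for the base map of $G$ and for
$G_t$, respectively. The coordinates $x$ and $y$ are constant on their local strong
stable and strong unstable manifolds. Such laminations persist, and their local
strong manifolds vary continuously, see \cite{HPS}; for laminations over horseshoes
see also \cite{IN,BKR}. As $I$ is compact, $G$ has a neighborhood $\cU$ among circle
extensions such that the following properties hold for all $F\in\cU$ and $t\in I$.
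Here $\La$ is the maximal invariant set of $f$ in $(D\setminus D_1)\times\TT$, and
$\hL=\La\times\TT$.

\begin{description}
\item[(P1)] On each $H_a\times\TT^2$, every coordinate of $F$ differs from that of
$G$ by a function with supremum norm and Lipschitz constant at most $\ve$. We measure
distances by $|\De s|+|\De u|+|\De x|+|\De y|$.

\item[(P2)] The sets $D\times\TT$ and $D_1\times\TT$ are trapping regions of $f$.
Hence every orbit that is asymptotic to $\La$ in both time directions lies in $\La$.
The set $\La$ lies in the interior of $\bigcup_aH_a\times\TT$, so each $z\in\La$ has an
{\em itinerary\/} $\om\in\cA^\ZZ$, given by $f^j(z)\in H_{\om_j}\times\TT$. The points
with itinerary $\om$ form a $C^1$ circle $\ga_\om$, which is a graph over the
$x$-circle. In the coordinate $x$, the restriction of $f$ to $\ga_\om$ is
$\ve$-close to $g_{\om_0}$ in the $C^1$ sense.

\item[(P3)] Call $(\om_j)_{j<0}$ the {\em past\/} and $(\om_j)_{j\ge0}$ the
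{\em future\/} of a point. Given $\zeta\in\hL$ and any past, the local strong stable
manifold $W^{ss}_{loc}(\zeta)$ contains exactly one point $\zeta'\in\hL$ with that past
and with the future of $\zeta$. We say that $\zeta'$ is obtained by {\em changing the
past\/} of $\zeta$. The coordinates $x$ and $y$ change by at most $\ve$, and the
distance between $F_t^n(\zeta)$ and $F_t^n(\zeta')$ tends to $0$ uniformly as
$n\to+\infty$. {\em Changing the future\/} is defined in the same way, with strong
unstable manifolds and $n\to-\infty$. Each operation defines an equivalence relation.
It projects to the corresponding operation for $f$, which gives homeomorphisms
between the circles $\ga_\om$.

\item[(P4)] The maximal invariant set $\Ga_t$ of $F_t$ in
$$
V=(H_{p_0}\cup H_{p_1})\times[-1/2,1/2]\times[-2/\mu,2/\mu]
$$
is a hyperbolic set of index two, conjugate to the full shift on two symbols.
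\end{description}
For (P4), note that $G_t$ is affine on the two components of $V$. Its maximal
invariant set there is a horseshoe at $x=0$, $y=-t/(\mu-1)$, in the interior of $V$.

From now on $F\in\cU$ is fixed. The formulas above give at once:

\begin{rema}\label{r.basic}
Let $(z,y)\in\hL$ have itinerary $\om$, and let $(z',y')=F_t(z,y)$.
\begin{itemize}
\item[(a)] If $y\in Y$, then $y'\in Y$.
\item[(b)] If $|x(z')|<4$, then $|x(z)|<4$. If in addition $\om_0=b_i$, then
$x(z)\in J_i$.
\item[(c)] Suppose that $\om_0\in\{p_0,p_1\}$ and $|x(z)|\le1/2$. If
$y\in[2/\mu,5]$, then $y'>1$. If $y\in[-5,-2/\mu]$, then $y'<-1$.
\end{itemize}
\end{rema}

\subsection{The saddles $P_t$ and $Q_t$}

Let $p$ and $q$ be the fixed points of $f$ with $x$ close to $0$ and with constant
itineraries $p_0$ and $b_0$. Their indices are one and two. Let $P_t$ be the fixed
point of $\Ga_t$ over $p$, and let $Q_t$ be the fixed point of $F_t$ in
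$\{q\}\times Y$. The fibre is expanded at $P_t$ and contracted at $Q_t$, so both have
index two. Clearly $Q_t\notin\Ga_t$.

The manifold $W^u(P_t)$ is an open subset of $W^u(p)\times\TT$, and $W^s(P_t)$ is a
graph over $W^s(p)$. Likewise, $W^s(Q_t)$ is an open subset of $W^s(q)\times\TT$, and
$W^u(Q_t)$ is a graph over $W^u(q)$.

\begin{rema}\label{r.manifolds}
\begin{itemize}
\item[(a)] The points of $\hL$ that lie in $W^u(P_t)$ or in $W^u(Q_t)$ have $y\in Y$.
Moreover, $(W^s(q)\cap\La)\times Y\subset W^s(Q_t)$.
\item[(b)] All homoclinic points of $P_t$ and of $Q_t$ lie in $\hL$ and are transverse.
\end{itemize}
\end{rema}

Item (a) follows from Remark~\ref{r.basic}(a) and the contraction of $Y$ over
$H_{b_0}$. For (b), use (P2) and the partially hyperbolic splitting
$E^{ss}\oplus E^c\oplus E^{uu}$ of $f$ on $\La$. At points of $\La$, the manifolds
$W^s(p)$, $W^u(p)$, $W^s(q)$ and $W^u(q)$ are tangent to $E^{ss}\oplus E^c$, $E^{uu}$,
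$E^{ss}$ and $E^c\oplus E^{uu}$, respectively. So the intersections are transverse in
the base, and in each case one of the two manifolds contains the fibre direction.

\section{Blenders: the inclusion $H(P_t,F_t)\subset H(Q_t,F_t)$}\label{s.blenders}

In this section $t\in I$ is arbitrary. The next three lemmas are versions of the
covering property of blenders.

\begin{lemm}\label{l.yblender}
Every point of $W^u(P_t)\cap\hL$ is a limit of points of $W^u(Q_t)\cap\hL$ with the
same future.
\end{lemm}

\begin{demo}
Let $\Omega$ be the set of points of $\hL$ with $|x|\le3$ and $|y|\le1$. Given a point
of $\Omega$, choose an integer $i$ with $|L(y-t)-i|\le1/2$; then $|i|\le2L$. Change
the past of the point to one ending in $b_i$, and take the preimage. The new point has
$x\in J_i\subset[-3,3]$ and $|y|\le1/2+2L\ve$, so it belongs to $\Omega$.

Start at any $\xi\in\Omega$ and repeat this step $k$ times. Then change the past of the
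last point to the constant past $b_0$, and call the result $\xi'=(z',y')$. We have
$F_t^k(\xi')\in W^{ss}_{loc}(\xi)$, and the first $k$ symbols of the future of $\xi'$ are
of the form $b_i$. Also $|x(z')|<4$ and $y'\in Y$. By Remark~\ref{r.basic}(b), the
preimages of $z'$ stay in $H_{b_0}\times J_0$, so $z'\in W^u(q)$. Let $\xi''$ be the
point of $W^u(Q_t)$ over $z'$. Its $y$-coordinate is also in $Y$. Hence
$F_t^k(\xi'')$ is within $10(2/L)^k$ of $F_t^k(\xi')$.

Thus $W^u(Q_t)\cap\hL$ contains points with the future of $\xi$ that are arbitrarily
close to $W^{ss}_{loc}(\xi)\cap\hL$. Now let $\zeta\in W^u(P_t)\cap\hL$. For all large
$n$, the point $\xi=F_t^{-n}(\zeta)$ is in $\Omega$. Apply $F_t^n$ to the points just
found and use (P3).
\end{demo}

\begin{lemm}\label{l.cblender}
Every point of $W^u(q)\cap\La$ is a limit of points of $W^u(p)\cap\La$ with the same
future.
\end{lemm}

\begin{demo}
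Given a point of $\La$ with $|x|\le1$, choose a sign with $|x\mp1/2|\le1/2$. Change the
past to one ending in $c_\pm$, and take the preimage. The new point has
$|x|\le\frac32(\frac12+2\ve)\le1$.

Start at any $z\in\La$ with $|x(z)|\le1$ and repeat this step $k$ times. Then change
the past to the constant past $p_0$. We get a point $z'\in\ga_\om$ with $|x(z')|\le2$
and $f^k(z')\in W^{ss}_{loc}(z)$. Changing the future of $p$, we get a point
$z''\in\ga_\om\cap W^u(p)$ with $|x(z'')|\le2$. During the next $k$ steps the arc
$[-2,2]$ is mapped into itself and contracted by a factor less than $3/4$. So the
distance between $f^k(z'')$ and $f^k(z')$ tends to $0$ as $k\to\infty$. We conclude as
in Lemma~\ref{l.yblender}, since the remote preimages of a point of $W^u(q)$ have
$|x|\le1$.
\end{demo}

\begin{lemm}\label{l.xblender}
Let $\alpha\subset\ga_\om$ be an open arc containing a point $z$ with $|x(z)|\le1$.
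Then some point of $W^s(q)$ is obtained by changing the future of a point of $\alpha$.
\end{lemm}

\begin{demo}
Put $z_0=z$. Given $z_j$ with $|x(z_j)|\le1$, choose an integer $i_j$ with
$|Lx(z_j)-i_j|\le1/2$. Change the future of $z_j$ to one beginning with $b_{i_j}$, and
let $z_{j+1}$ be the image of the resulting point. Then
$|x(z_{j+1})|\le1/2+(L+1)\ve\le1$.

Let $z'$ and $\alpha'$ be obtained from $z$ and $\alpha$ by changing the future to
$(b_{i_j})_{j\ge0}$. The point $f^j(z')$ differs from $z_j$ by a change of future, so
it has $|x|\le1+\ve$. Since $|i_j|\le L$, the inverse branches along this orbit map
$[-2,2]$ into itself and contract it by a factor less than $2/L$. Therefore
$f^n(\alpha')$ contains the arc $\{|x|\le2\}$ for some $n$.

Change the future of $f^n(\alpha')$ to the constant future $b_0$. The new arc contains
$\{|x|\le1\}$. In particular, it contains a point obtained from $q$ by changing the
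past. The $n$-th preimage of that point is the required one.
\end{demo}

\begin{prop}\label{p.inclusion}
For every $t\in I$, $\ H(P_t,F_t)\subset H(Q_t,F_t)$.
\end{prop}

\begin{demo}
Let $\zeta\in W^u(P_t)\cap W^s(P_t)$, and fix a large $n$ such that $F_t^n(\zeta)$ has
$|x|<1$. By Lemma~\ref{l.yblender}, there is $\zeta'\in W^u(Q_t)\cap\hL$, as close to
$\zeta$ as we wish, such that $F_t^n(\zeta')$ also has $|x|<1$. The manifold $W^u(q)$
contains an open arc $\alpha$ of a circle $\ga_\om$ around the base point of $\zeta'$.
Let $\hat\alpha\subset W^u(Q_t)$ be its lift, which we take arbitrarily short.

Apply Lemma~\ref{l.xblender} to $f^n(\alpha)$. We get a point $\xi\in\hat\alpha$ and a
point $\xi^*$ over $W^s(q)$ that is obtained from $F_t^n(\xi)$ by changing the future.
Then $\xi^*\in W^u(Q_t)$, and by Remark~\ref{r.manifolds} it is a transverse homoclinic
point of $Q_t$. By (P3), $F_t^{-n}(\xi^*)$ is arbitrarily close to $\xi$ if $n$ is large.
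So $\zeta\in H(Q_t,F_t)$.
\end{demo}

\section{Returns to $\Ga_t$: collision for most parameters}\label{s.returns}

\begin{prop}\label{p.collision}
If $L$ is large enough, depending only on $\eta$, there is a compact set
$\cT\subset I$ of measure greater than $1-\eta$ such that
$W^u(P_t)\cap W^s(P_t)\subset\Ga_t$ for every $t\in\cT$.
\end{prop}

We first attach a finite word to each homoclinic orbit outside $\Ga_t$. We then count
these words, and bound the set of parameters at which each of them can occur.

\subsection{Return words}

A {\em piece\/} is one of the following convex subsets of the base.
\begin{itemize}
\item {\em Type P:} the two sets $H_{p_e}\times[-1,1]$, $e=0,1$.
\item {\em Type Q:} the four sets $H_{p_e}\times[-4,-1]$ and $H_{p_e}\times[1,4]$, the
two sets $H_{c_\pm}\times[-4,4]$, and the sets $H_{b_i}\times J_i$.
\end{itemize}
On a piece, and for $y\in Y$, the model satisfies $g_a'\le\rho$ and
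$\partial_y\phi_{a,x}\le\sigma$, where
\begin{equation}\label{e.rates}
(\rho,\sigma)=(L^{-2},\mu)\quad\mbox{for type P},\qquad
(\rho,\sigma)=(L,L^{-1})\quad\mbox{for type Q}.
\end{equation}
A point $z\in\La$ {\em follows\/} a sequence of pieces $(R_0,\dots,R_{n-1})$ if
$f^j(z)\in R_j$ for $0\le j<n$. We denote by $\rho_j$ and $\sigma_j$ the rates of $R_j$.

A {\em return word of order $m\ge1$\/} is a sequence ${\bf R}=(R_0,\dots,R_{n-1})$ of
$n=5m+1$ pieces, followed by some point of $\La$, such that:
\begin{description}
\item[(R1)] Among $R_0,\dots,R_{2m-1}$ there are $m$ pieces of each type.
\item[(R2)] For $1\le j<2m$, more than half of $R_0,\dots,R_{j-1}$ are of type P.
\item[(R3)] The pieces $R_{2m},\dots,R_{n-1}$ are of type P.
\end{description}
This notion involves only $f$, so it does not depend on $t$. Let $T({\bf R})$ be the set
of $t\in I$ for which there are $z\in\La$ following ${\bf R}$ and $y\in Y$ such that
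$$
F_t^j(z,y)\in V\qquad\mbox{for }2m+1\le j\le n .
$$

\begin{lemm}\label{l.word}
If $W^u(P_t)\cap W^s(P_t)\not\subset\Ga_t$, then $t\in T({\bf R})$ for some return word
${\bf R}$.
\end{lemm}

\begin{demo}
Let $(z_j,y_j)_{j\in\ZZ}$ be a homoclinic orbit of $P_t$ outside $\Ga_t$. By
Remarks~\ref{r.manifolds} and \ref{r.basic}(b), every $y_j$ is in $Y$ and every $z_j$
lies in a piece $R_j$. We choose $R_j$ of type P whenever possible. This is the case
for all large $|j|$.

Suppose that $R_j$ is of type P for all $j\ge k$. Then $|x(z_j)|\le L^{-2}+\ve\le1/2$
for all $j>k$. If $|y_j|>2/\mu$ for some $j>k$, then Remark~\ref{r.basic}(c) gives
$|y_i|>1$ for all $i>j$, and the orbit does not converge to $P_t$. Hence
$(z_j,y_j)\in V$ for all $j>k$.

The orbit is not contained in $V$, so some $R_j$ is of type Q. Let $R_\ell$ be the last
one. Consider the number of pieces of type Q minus the number of pieces of type P in
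$R_j,\dots,R_\ell$. It equals $1$ for $j=\ell$, changes by $\pm1$ each time $j$
decreases by one, and tends to $-\infty$. Take the largest $j$ for which it vanishes,
and shift time so that this $j$ is $0$. Then $\ell=2m-1$ for some $m\ge1$, and
(R1)--(R3) hold. By the previous paragraph, $(z_j,y_j)\in V$ for all $j\ge2m+1$.
\end{demo}

\subsection{Counting return words}

\begin{lemm}\label{l.two}
Let $z,z'\in\La$ follow the same sequence of $n$ pieces, and put
$A_j=10\prod_{i<j}(2\rho_i)$. Let $d_j$ be the distance between $f^j(z)$ and $f^j(z')$.
Then, for $0\le j\le n$,
$$
|x(f^j(z))-x(f^j(z'))|\le A_j+2\ka\qquad\mbox{and}\qquad d_j\le2A_j+4(2\ka)^{n-j}.
$$
\end{lemm}

\begin{demo}
Write $d_j=S_j+U_j$, where $S_j=|\De s|+|\De x|$ and $U_j=|\De u|\le2$ are evaluated at
time $j$. The pieces are convex and $\ka\le\rho_j$, so (P1) gives, for $j<n$,
$$
S_{j+1}\le\rho_jS_j+2\ve d_j,\qquad U_j\le\ka U_{j+1}+\ka\ve d_j .
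$$
We prove by induction that $S_j\le A_j+\ka U_j$. This holds for $j=0$. If it holds for
some $j<n$, then $d_j\le A_j+2U_j$, and the second inequality above gives
\begin{equation}\label{e.U}
U_j\le2\ka U_{j+1}+\ve A_j .
\end{equation}
Since $L\ka+4\ve\le1/2$ and $3\ve\le\rho_j$, the first inequality gives
$$
S_{j+1}\le(\rho_j+2\ve)A_j+\tfrac12U_j\le(\rho_j+3\ve)A_j+\ka U_{j+1}
\le A_{j+1}+\ka U_{j+1}.
$$
This completes the induction and proves the first estimate.

Now iterate (\ref{e.U}), using $A_{j+i}\le(2L)^iA_j$ and $4\ka L\le1/2$. We get
$U_j\le2(2\ka)^{n-j}+2\ve A_j$. The second estimate follows from $d_j\le A_j+2U_j$.
\end{demo}

For a return word of order $m$, (R2) and (\ref{e.rates}) give
$\prod_{i<j}\rho_i\le L^{-(j+3)/2}$ for $1\le j<2m$. For every $j\le n$, at least half of
the first $j$ pieces are of type P, so $\prod_{i<j}\rho_i\le L^{-j/2}$. Therefore, for
large $L$,
\begin{equation}\label{e.A}
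A_j\le\frac1{2L}\quad(1\le j<2m),\qquad
A_j\le10\,(2L^{-1/2})^j\quad(0\le j\le n).
\end{equation}

The next bound is the key point: it does not depend on $L$, although there are more
than $4L$ pieces.

\begin{lemm}\label{l.count}
There are at most $6400^m$ return words of order $m$.
\end{lemm}

\begin{demo}
There are two choices for $R_0$. Let $1\le j<2m$, and fix the initial segment
$R_0,\dots,R_{j-1}$ of a return word. By Lemma~\ref{l.two} and (\ref{e.A}), as $z$ ranges
over the points following this segment, $x(f^j(z))$ stays in an interval of length
$1/L$. Such an interval meets at most $11$ of the intervals $J_i$. There are $8$ other
pieces, so there are fewer than $20$ choices for $R_j$. Each of the last $3m+1$ pieces
can be chosen in two ways. The total is at most $20^{2m}\,2^{3m+1}\le6400^m$.
\end{demo}

\subsection{The parameters of a return word}

In what follows, $C$ denotes absolute constants, which may change from line to line.

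\begin{lemm}\label{l.diam}
If ${\bf R}$ is a return word of order $m$, then
$\mbox{\rm diam}\,T({\bf R})\le C\,m\,8^mL^{-3m/10}$.
\end{lemm}

\begin{demo}
Take $t<t'$ in $T({\bf R})$, with corresponding orbits $(z_j,y_j)$ and $(z'_j,y'_j)$. All
the $y_j$ and $y'_j$, $j\ge0$, lie in $Y$. Put $\De_j=y'_j-y_j$, so that $|\De_j|\le10$. By
(P1), (\ref{e.rates}) and the mean value theorem,
\begin{equation}\label{e.rec}
\De_{j+1}=a_j\De_j+(t'-t)+e_j,\qquad 0<a_j\le2\sigma_j,\qquad |e_j|\le21\,d_j,
\end{equation}
where $e_j=\varphi_{z'_j}(y'_j)-\varphi_{z_j}(y'_j)$. We bound $\De_{2m+1}$ from below
using the first part of the word, and from above using the rest. Let
$\theta=2L^{-9/20}<1$.

\smallskip
{\em Lower bound.} By (R1) and (R2), at least half of the pieces in any final segment of
$R_0,\dots,R_{2m-1}$ are of type Q. Since $(\mu/L)^{1/2}=L^{-9/20}$, we get
$$
\prod_{i=j}^{2m-1}a_i\le\theta^{2m-j}\qquad(0\le j\le2m).
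$$
For $j\le2m$ we have $n-j\ge j$, so Lemma~\ref{l.two} and (\ref{e.A}) give
$d_j\le24\,\theta^j$. Iterating (\ref{e.rec}) and dropping the positive terms that
contain $t'-t$, we obtain
$$
\De_{2m}\ge-10\,\theta^{2m}-C\sum_{j=0}^{2m-1}\theta^j\,\theta^{2m-1-j}\ge-Cm\,\theta^m .
$$
One more step gives
\begin{equation}\label{e.lower}
\De_{2m+1}\ge(t'-t)-Cm\,\mu\,\theta^m .
\end{equation}

{\em Upper bound.} For $2m+1\le j<n$ both orbits are in $V$, so $a_j\ge\mu/2$. Write
$\De_j^+=\max\{\De_j,0\}$. Since $t'>t$, (\ref{e.rec}) gives
$\De_j^+\le(2/\mu)(\De_{j+1}^++21\,d_j)$. By Lemma~\ref{l.two} and (\ref{e.A}),
$$
d_{2m+1+i}\le20\,\theta^{2m}+4\,(2/\mu)^{3m-i}\qquad(0\le i<3m).
$$
Iterating over these $3m$ steps, we get
\begin{equation}\label{e.upper}
\De_{2m+1}\le10\,(2/\mu)^{3m}+21\sum_{i=0}^{3m-1}(2/\mu)^{i+1}d_{2m+1+i}
\le Cm\left((2/\mu)^{3m}+\theta^{2m}\right).
\end{equation}

Each of the numbers $\mu\theta^m$, $(2/\mu)^{3m}$ and $\theta^{2m}$ is at most
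$8^mL^{-3m/10}$. The lemma follows from (\ref{e.lower}) and (\ref{e.upper}).
\end{demo}

\noindent{\bf Proof of Proposition~\ref{p.collision}:}
Cover each $T({\bf R})$ by an open interval whose length is twice the bound in
Lemma~\ref{l.diam}. By Lemma~\ref{l.count}, the total length of these intervals is at
most
$$
C\sum_{m\ge1}m\left(51200\,L^{-3/10}\right)^m,
$$
which is less than $\eta$ for large $L$. Let $\cT$ be the complement in $I$ of their
union. The conclusion follows from Lemma~\ref{l.word}. \hfill$\Box$

\section{Explosion and collapse of the classes}\label{s.collapse}

\subsection{Collapse for generic parameters}

\begin{prop}\label{p.generic}
There is a residual set $\cR\subset I$ such that $H(Q_t,F_t)\subset H(P_t,F_t)$ for
every $t\in\cR$.
\end{prop}

We need a description of the local stable manifold of $P_t$. Let $W\subset W^s(p)$ be the
set of points of $\La$ with constant future $p_0$ and $|x|<1/2$. Over the forward orbit of
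a point $z\in W$, the fibre maps expand $[-2/\mu,2/\mu]$ and their images cover this
interval. So there is a unique height $v(z,t)$ such that the forward $F_t$-orbit of
$(z,v(z,t))$ stays in $V$, and this point belongs to $W^s(P_t)$. The function $v$ is a
uniform limit of compositions of inverse branches. Each branch is increasing in $y$ and
decreasing in $t$. Hence $v$ is continuous, and non-increasing in $t$.

\begin{lemm}\label{l.dense}
Let $O$ be an open set that meets $H(Q_{t_0},F_{t_0})$, where $t_0\in\mbox{\rm int}\,I$.
Then $O$ meets $H(P_t,F_t)$ for parameters $t$ arbitrarily close to $t_0$.
\end{lemm}

\begin{demo}
We build a homoclinic orbit of $p$ in the base, and then adjust $t$ so that it lifts to a
homoclinic orbit of $P_t$ passing through $O$.

Let $\zeta=(z,y)\in O$ be a homoclinic point of $Q_{t_0}$. The backward orbit of $z$
converges to $q$, where $Y$ is contracted. So the sets
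$F_{t_0}^k(\{f^{-k}(z)\}\times Y)$ shrink to $\zeta$. Hence there are $k$, an open
neighborhood $U$ of $z$, and $\tau>0$ such that
\begin{equation}\label{e.O}
F_t^k(f^{-k}(U)\times Y)\subset O\qquad\mbox{for }|t-t_0|\le\tau .
\end{equation}
We may take $\tau$ arbitrarily small, with $[t_0-\tau,t_0+\tau]\subset I$.

Lemma~\ref{l.yblender}, applied to the point $P_{t_0}$, gives
$(z_1,y_1)\in W^u(Q_{t_0})$ with
$$
z_1\in W\qquad\mbox{and}\qquad|y_1-v(z_1,t_0)|<\tau .
$$
At this point $W^u(Q_{t_0})$ is transverse to $W^s(p)\times\TT$. By the $\lambda$-lemma,
the forward iterates of a small disk of $W^u(Q_{t_0})$ around $\zeta$ accumulate, in the
$C^1$ sense, on a neighborhood of $(z_1,y_1)$ in $W^u(Q_{t_0})$. So, replacing $(z_1,y_1)$
by a nearby point, we may also assume that $f^{-\ell}(z_1)\in U$ for some $\ell>0$. The
new $z_1$ lies in $\La$ by (P2), and hence in $W$.

The backward orbit of $z_1$ also converges to $q$. So there is $K>\ell+k$ such that every
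point of $F_{t_0}^K(\{f^{-K}(z_1)\}\times Y)$ has $|y-v(z_1,t_0)|<\tau$. By
Lemma~\ref{l.cblender}, there is $z_2\in W\cap W^u(p)$ so close to $z_1$ that this
property, and the property $f^{-\ell}(z_1)\in U$, still hold with $z_2$ in place of $z_1$.

Choose $n>K$ such that $f^{-j}(z_2)\in H_{p_0}\times[-1/2,1/2]$ for all $j\ge n$. For every
$t\in I$, the backward $F_t$-orbit of $(f^{-n}(z_2),0)$ stays in $V$, so this point belongs
to $W^u(P_t)$. Write its $n$-th iterate as $(z_2,y(t))$. The fibre maps are increasing, so
$y(t)-t$ is non-decreasing. The continuous function $y(t)-v(z_2,t)$ therefore increases
with slope at least $1$. At $t_0$ its absolute value is less than $\tau$. Hence it
vanishes at some $t$ with $|t-t_0|<\tau$.

For that $t$, the point $(z_2,y(t))$ is a homoclinic point of $P_t$. It is transverse by
Remark~\ref{r.manifolds}, and its $\ell$-th preimage lies in $O$ by (\ref{e.O}).
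\end{demo}

\noindent{\bf Proof of Proposition~\ref{p.generic}:}
For each $O$ in a countable basis of $N\times\TT$, let $I_O$ be the set of $t$ such that
$H(P_t,F_t)$ meets $O$. It is open, because transverse homoclinic points persist. So its
boundary is closed and nowhere dense, and
$$
\cR=\mbox{int}\,I\setminus\bigcup_O\partial I_O
$$
is residual. Let $t\in\cR$ and suppose that $O$ meets $H(Q_t,F_t)$. By
Lemma~\ref{l.dense}, $t$ is in the closure of $I_O$, and hence in $I_O$. As $H(P_t,F_t)$ is
closed, it contains $H(Q_t,F_t)$. \hfill$\Box$

\subsection{Proofs of Theorems~\ref{t.main} and \ref{t.explosion}}

Choose $L$ as in Proposition~\ref{p.collision}, and then $\ka$, $\ve$ and $\cU$ as in
Section~\ref{s.model}. By (P4), $\Ga_t\subset H(P_t,F_t)$. Together with
Proposition~\ref{p.inclusion}, this gives the first item of Theorem~\ref{t.main}. For
$t\in\cT$, Proposition~\ref{p.collision} gives $H(P_t,F_t)=\Ga_t$, and this set does not
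contain $Q_t$. This is the second item. The third follows from
Propositions~\ref{p.inclusion} and \ref{p.generic}.

For Theorem~\ref{t.explosion}, let $t\in\cT$. The class $H(P_t,F_t)$ is strictly contained
in the transitive set $H(Q_t,F_t)$. So it is not maximal, not saturated, and not a chain
recurrence class. Finally, $t$ is a limit of parameters $\tau\in\cR$. For these,
$H(P_\tau,F_\tau)$ contains $Q_\tau$, and $Q_\tau$ converges to $Q_t\notin H(P_t,F_t)$. Hence
the class is discontinuous at $t$. \hfill$\Box$

\end{document}
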